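# A short proof of the localized deformation theorem for scalar and mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng proved that, at a generic metric, the scalar curvature of a domain and the mean curvature of part of its boundary can be perturbed freely without changing the metric outside the domain. We give a short, self-contained proof. An explicit integral operator solves the linearized boundary equation exactly, and the linearized interior equation up to a compact error. The proof gives a stronger existence theorem, in ordinary Hölder spaces and with no loss of derivatives.

## 1. Introduction

Fix integers $n\ge2$ and $k\ge0$, and fix $\alpha\in(0,1)$. Let $\overline\Omega=\Omega\cup\partial\Omega$ be a compact $n$-manifold with boundary, with a metric $g_0$. Let $\Sigma\subset\partial\Omega$ be relatively open, and put $Z=\partial\Omega\setminus\Sigma$.

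On $\partial\Omega$, let $\nu$ be the outward unit normal, $\hat g$ the induced metric, $h=\nabla\nu$ the second fundamental form and $H=\operatorname{tr}h$ the mean curvature. Scalar curvature is denoted by $R$. Geometric operators and measures refer to $g_0$. The *generic condition* is the following.

**(G)** The only solution $u\in C^2(\overline\Omega)$ of
$$L^*u:=\nabla^2u-(\Delta u)g_0-u\operatorname{Ric}=0\ \text{ in }\Omega,\qquad u_\nu\,\hat g=u\,h\ \text{ on }\Sigma$$
is $u=0$.

Sheng [S] assumes this for all $u\in H^2_{\rm loc}(\Omega\cup\Sigma)$, which implies (G).

### Sheng's theorem

The data in [S] lie in weighted spaces $\mathcal B_0(\Omega)$ and $\mathcal B_1(\Sigma)$. Let $d=\min\{1,\operatorname{dist}(\cdot,Z)\}$, with $d=1$ if $Z$ is empty. The spaces are built from weights $\phi\asymp d$ and $\rho\asymp d^N$, where $N$ is a fixed, suitably large number.

Each of the two norms is the sum of a weighted Hölder norm and a dual Sobolev norm. The Hölder weights are $\phi^{4+n/2}\rho^{-1/2}$ and $\phi^{3+n/2}\rho^{-1/2}$ respectively. Let $D_x$ be the ball of radius $\phi(x)$ about $x$ in $\Omega\cup\Sigma$, or in $\Sigma$ for boundary functions, and set
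$$|f|_{m,\sigma}=\sup_x\ d(x)^{-\sigma}\Big(\sum_{j\le m}d(x)^j|\nabla^jf(x)|+d(x)^{m+\alpha}[\nabla^mf]_{\alpha;D_x}\Big).$$
Discarding the Sobolev terms in the definitions gives
$$|f|_{k,s}\le C\|f\|_{\mathcal B_0},\qquad |\psi|_{k+1,s+1}\le C\|\psi\|_{\mathcal B_1},\qquad s=\tfrac{N-n}2-4. \tag{1}$$
This is all we use about these spaces.

We allow every $N$ for which $s\ge k+\alpha$. This is also the range in which the Hölder norm $|\cdot|_{k+2,s+2}$ of Sheng's solution space controls the $C^{k+2,\alpha}$ norm, as the last step of [S] requires.

**Theorem 1** (Sheng [S, Theorem 1.1]). *Let $M^n$ be a manifold with boundary, not necessarily compact, with a $C^{k+4,\alpha}$ metric $g_0$. Let $\overline\Omega\subset M$ be a compact connected domain with $C^{k+4,\alpha}$ boundary, and let $\Sigma=\operatorname{int}(\partial\Omega\cap\partial M)\neq\varnothing$. Assume (G). Then there is $\epsilon>0$ with the following property. If*
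$$\|R'-R(g_0)\|_{\mathcal B_0(\Omega)}+\|H'-H(g_0)\|_{\mathcal B_1(\Sigma)}<\epsilon,$$
*then there is a $C^{k+2,\alpha}$ metric $g$ on $M$ with $R(g)=R'$ in $\Omega$, $H(g)=H'$ on $\Sigma$, and $g=g_0$ outside $\Omega\cup\Sigma$.*

### What is new

Let $C^{m,\alpha}_Z$ be the closed subspace of the ordinary Hölder space $C^{m,\alpha}$ whose elements vanish on $Z$ together with their derivatives of order at most $m$. Put
$$X=C^{k+2,\alpha}_Z(\overline\Omega;\operatorname{Sym}^2T^*),\qquad Y=C^{k,\alpha}_Z(\overline\Omega)\times C^{k+1,\alpha}_Z(\partial\Omega).$$
We deduce Theorem 1 from the following result.

**Theorem 2.** *Let $\overline\Omega$ be a compact $n$-manifold with boundary, of class $C^{k+3,\alpha}$. Let $Z\subset\partial\Omega$ be any closed set, and let $g_0$ be a $C^{k+2,\alpha}$ metric satisfying (G). Then for every sufficiently small $(f,\psi)\in Y$ there is $a\in X$ such that $g_0+a$ is a metric and*
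$$R(g_0+a)=R(g_0)+f,\qquad H(g_0+a)=H(g_0)+\psi,\qquad \|a\|_X\le C\|(f,\psi)\|_Y .$$
*The tensor $a$ can be chosen to depend smoothly on $(f,\psi)$.*

Compared with Theorem 1, the data need only vanish on $Z$ to the order forced by $a\in X$, and smallness is measured without weights. The new metric is as regular as $g_0$, and nothing is assumed about the interface $\partial\Sigma$. The proof in [S] also bounds $g-g_0$ in a weighted norm. That bound is not part of the statement of [S, Theorem 1.1], and we prove the unweighted bound above instead.

### Previous work

Local surjectivity of the scalar curvature map on closed manifolds is due to Fischer and Marsden [FM]. Corvino [C] localized it to interior domains, which is the case $Z=\partial\Omega$. Cruz and Vitório [CV] treated $(R,H)$ on a whole compact manifold, which is the case $Z=\varnothing$.

The only earlier proof of Theorem 1 that I know is Sheng's. It starts from Corvino's ansatz $a=\rho L^*u$ and uses:

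- weighted trace, density, Hardy and Poincaré results near $\partial\Sigma$;
- fourth-order Dirichlet problems and a nonlocal Fredholm problem on $\Sigma$;
- weighted Agmon–Douglis–Nirenberg estimates for two boundary value problems.

None of these is needed here.

We use instead the cone-supported solution operator for the divergence equation of Oh and Tataru [OT], a relative of Bogovskii's operator [B]. Mao and Tao [MaT] applied it twice to solve the linearized scalar curvature equation on Euclidean space. Isett, Mao, Oh and Tao [IMOT] developed a general variable-coefficient theory of such operators in Sobolev spaces. To my knowledge these works do not treat the mean curvature boundary condition. We borrow the kernel and prove the estimates we need.

The new observation is that pointing the cone *into* $\Omega$, along all of $\partial\Omega$, settles both boundary requirements at once. The resulting tensor vanishes on $\partial\Omega$, so the linearized mean curvature reduces to one normal derivative, which can be prescribed exactly. The tensor also vanishes to full order at every boundary point where the data do. Thus the same formula serves on $\Sigma$, on $Z$ and at their interface.

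Apart from the first variation formulas for $R$ and $H$, we use only textbook facts: basic functional analysis, the inverse function theorem, Sobolev embedding, and interior $L^q$ regularity for the Euclidean Laplacian.

**Notation.** Put $p=n/(1-\alpha)$ and let $q$ be the conjugate exponent, so that $1<q<n/(n-1)$. For $m\ge0$, $\|\cdot\|_m$ denotes the $C^{m,\alpha}$ norm. We write $\|\cdot\|_{-1}$ for the $L^p$ norm. By Taylor's theorem, $f\in C^{m,\alpha}$ belongs to $C_Z^{m,\alpha}$ if and only if
$$f(x)=O(|x-x_0|^{m+\alpha})\quad\text{at every }x_0\in Z. \tag{2}$$

## 2. The divergence equation on a slab

Let $Q=\mathbb R^{n-1}\times[0,1]$, with points $x=(y,t)$.

**Lemma 3.** *There is a linear map $S=(S^1,\dots,S^n)$ from $C^{0,\alpha}(Q)$ to vector fields on $Q$ with the following properties.*

(a) *$\partial_iS^if=f$ in $Q$, and $Sf=0$ on $\{t=0\}$.*

(b) *$\|Sf\|_{m+1}\le C_m\|f\|_m$ for every integer $m\ge-1$.*

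(c) *If $x_0\in\{t=0\}$, $\gamma\geq0$ and $f=O(|x-x_0|^\gamma)$, then $Sf=O(|x-x_0|^{\gamma+1})$.*

*Proof.* For $\eta\in C_c^\infty(\mathbb R^{n-1})$, put $c_\eta=\int\eta$ and $\eta_i(z)=z_i\eta(z)$. Define
$$E_\eta(y,t)=t^{1-n}\eta(y/t)\quad(t>0),\qquad E_\eta(y,t)=0\quad(t\le0).$$
This kernel is smooth away from the origin, homogeneous of degree $1-n$, and supported in a cone $|y|\le Ct$. For $t>0$, direct computation gives
$$\int E_\eta(y,t)\,dy=c_\eta,\qquad \partial_tE_\eta+\sum_{i<n}\partial_iE_{\eta_i}=0. \tag{3}$$
Set
$$T_\eta f(x)=\int_QE_\eta(x-x')f(x')\,dx'=\int_0^tv_\tau(x)\,d\tau,$$
where
$$v_\tau(y,t)=\int E_\eta(y-y',t-\tau)f(y',\tau)\,dy'.$$
The support and scaling of the kernel give
$$|T_\eta f(x)|\le Ct\,\sup\{|f(x')|:\ x'\in Q,\ |x'-x|\le Ct\}. \tag{4}$$
We show that $\|T_\eta f\|_{m+1}\le C\|f\|_m$ for every $\eta$ and every $m\ge-1$.

*The case $m=-1$.* For unit vectors $e$, the functions $E_\eta(\cdot+e)-E_\eta$ are uniformly bounded in $L^q(\mathbb R^n)$, because their two singularities have order $n-1$ and they decay like $|x|^{-n}$. By homogeneity,
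$$\|E_\eta(\cdot+\xi)-E_\eta\|_{L^q}\le C|\xi|^{1-n+n/q}=C|\xi|^\alpha .$$
Hölder's inequality gives $[T_\eta f]_\alpha\le C\|f\|_{L^p}$. This also bounds $\sup|T_\eta f|$, since $T_\eta f=0$ on $\{t=0\}$.

*The case $m=0$.* By the first identity in (3), every derivative of $E_\eta$ has integral zero in $y$. After differentiating $v_\tau$ we may therefore replace $f(y',\tau)$ by $f(y',\tau)-f(y,\tau)$. Writing $\partial$ for the full gradient in $(y,t)$, we obtain
$$|\partial^jv_\tau(y,t)|\le C\|f\|_0\,(t-\tau)^{\alpha-j}\qquad(j=1,2,\ \ t>\tau). \tag{5}$$
Differentiate $\int_0^{t-\varepsilon}v_\tau\,d\tau$ and let $\varepsilon\to0$. The derivatives converge locally uniformly in $\{t>0\}$, and
$$\partial T_\eta f=c_\eta f\,e_n+I,\qquad I(x)=\int_0^t\partial v_\tau(x)\,d\tau. \tag{6}$$
By (5), $|I|\le C\|f\|_0$.

Take $x=(y,t)$ and $x'=(y',t')$ with $t\le t'$, and put $\delta=|x-x'|$. Split both integrals $I(x)$ and $I(x')$ at $\tau_0=\max\{t-\delta,0\}$. For $\tau>\tau_0$, use (5) with $j=1$. For $\tau<\tau_0$, use the mean value theorem and (5) with $j=2$. This gives
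$$|I(x)-I(x')|\le C\|f\|_0\Big(\int_0^{2\delta}r^{\alpha-1}dr+\delta\int_\delta^\infty r^{\alpha-2}dr\Big)\le C\|f\|_0\,\delta^\alpha .$$
Hence $\|T_\eta f\|_1\le C\|f\|_0$. Moreover, (6) and the second identity in (3) give
$$\partial_tT_\eta f+\sum_{i<n}\partial_iT_{\eta_i}f=c_\eta f. \tag{7}$$

*The case $m\ge1$.* For $i<n$ we have $\partial_iT_\eta f=T_\eta\partial_if$. By (7), therefore, $\partial_tT_\eta f=c_\eta f-\sum_{i<n}T_{\eta_i}\partial_if$. The estimate follows by induction on $m$.

Finally, fix $\eta$ with $c_\eta=1$ and let $S=(T_{\eta_1},\dots,T_{\eta_{n-1}},T_\eta)$. We have proved (b). Property (a) follows from (7) and (4). Property (c) follows from (4), because $t\le|x-x_0|$. ∎

## 3. An approximate right inverse

For small $a\in X$ define
$$F(a)=\big(R(g_0+a)-R(g_0),\ \ 2H(g_0+a)-2H(g_0)\big).$$
In coordinates, $R(g)$ is a smooth function of $(g,\partial g,\partial^2g)$, and $H(g)$ is a smooth function of $(g,\partial g)$. The metrics $g_0+a$ and $g_0$ agree to order $k+2$ on $Z$. Hence $F$ is a smooth map from a neighbourhood of $0$ in $X$ to $Y$. Write $\Psi=(L,B)=DF(0)$.

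We represent $a$ by the tensor $\pi=a-(\operatorname{tr}a)g_0$. This substitution is an isomorphism of $X$, with inverse $a=\pi-\frac1{n-1}(\operatorname{tr}\pi)g_0$. The standard first variation formulas ([FM], [MiT, §2]) then read
$$La=\operatorname{div}\operatorname{div}\pi-\langle a,\operatorname{Ric}\rangle,\qquad Ba=-(\operatorname{div}\pi)(\nu)-\operatorname{div}_{\partial\Omega}\omega-\langle a,h\rangle_{\hat g}, \tag{8}$$
where $\omega=\pi(\nu,\cdot)|_{T\partial\Omega}$.

Integrate by parts twice in $\Omega$ and once on the closed manifold $\partial\Omega$, and use $\pi(\nu,\nu)=-\operatorname{tr}_{\hat g}a$. For $u\in C^2(\overline\Omega)$ this gives Green's formula
$$\int_\Omega u\,La+\int_{\partial\Omega}u\,Ba=\int_\Omega\langle a,L^*u\rangle+\int_{\partial\Omega}\langle a,\,u_\nu\hat g-uh\rangle_{\hat g}. \tag{9}$$

Cover $\overline\Omega$ by finitely many charts $U_\ell$. Identify each with a relatively open subset of $\mathbb R^{n-1}\times[0,1)$, so that $\partial\Omega$ corresponds to $\{t=0\}$. Interior charts simply miss $\{t=0\}$. In any such chart, with the indices of $\pi$ raised, (8) gives
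$$La=\partial_i\partial_j\pi^{ij}+b_{ij}^r\,\partial_r\pi^{ij}+c_{ij}\pi^{ij}, \tag{10}$$
where $b^r_{ij}\in C^{k+1,\alpha}$ and $c_{ij}\in C^{k,\alpha}$ are symmetric in $i,j$. Note that the principal part does not involve the metric.

If $\pi=0$ at all points of $\partial\Omega$, then $(\operatorname{div}\pi)^j=\partial_t\pi^{nj}$ there. Since $\nu$ is dual to $-dt/|dt|$, formula (8) reduces in this case to
$$Ba=|dt|^{-1}\,\partial_t\pi^{nn}. \tag{11}$$

**Lemma 4.** *There is a bounded linear map $P:Y\to X$ with the following properties.*

(a) *$P(f,\psi)$ vanishes at all points of $\partial\Omega$, and $BP(f,\psi)=\psi$.*

(b) *The operator $Kf=LP(f,0)-f$ on $C^{k,\alpha}_Z(\overline\Omega)$ satisfies*
$$\|Kf\|_m\le C\|f\|_{m-1}\qquad(0\le m\le k).$$

*Proof.* Choose a partition of unity $\chi_\ell$ subordinate to the charts. Choose cutoffs $\zeta_\ell$, compactly supported in $U_\ell$, with $\zeta_\ell\chi_\ell=\chi_\ell$. After extension by zero, $\chi_\ell f$ is a function on $Q$, and $\psi_\ell=|dt|\,\chi_\ell\psi$ is a function on $\mathbb R^{n-1}$. For interior charts $\psi_\ell=0$. Define
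$$V_\ell=S(\chi_\ell f)+\psi_\ell(y)\,e_n,\qquad \pi_\ell^{ij}=\tfrac12\big(S^iV_\ell^j+S^jV_\ell^i\big),\qquad \pi=\sum_\ell\zeta_\ell\pi_\ell .$$
Let $P(f,\psi)$ be the tensor $a$ corresponding to $\pi$.

By Lemma 3(b), $V_\ell\in C^{k+1,\alpha}$ and $\pi_\ell\in C^{k+2,\alpha}$, with norms at most $C\|(f,\psi)\|_Y$. At $x_0\in Z\cap U_\ell$, (2) and Lemma 3(c) give first $V_\ell=O(|x-x_0|^{k+1+\alpha})$ and then $\pi_\ell=O(|x-x_0|^{k+2+\alpha})$. So $P$ maps $Y$ boundedly into $X$.

On $\{t=0\}$, every $S^iV^j_\ell$ vanishes together with its tangential derivatives. Hence, on $\{t=0\}$, we have $\pi_\ell=0$ and
$$\partial_t\pi_\ell^{nn}=\partial_tS^nV_\ell^n=\partial_iS^iV_\ell^n=V_\ell^n=\psi_\ell .$$
Applying (11) to each $\zeta_\ell\pi_\ell$ gives $BP(f,\psi)=\sum_\ell\zeta_\ell\chi_\ell\psi=\psi$. This proves (a).

By Lemma 3(a), $\partial_i\partial_j\pi^{ij}_\ell=\partial_jV_\ell^j=\chi_\ell f$. Applying (10) to each $\zeta_\ell\pi_\ell$ gives
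$$LP(f,\psi)=f+\sum_\ell\mathcal E_\ell\pi_\ell ,$$
where $\mathcal E_\ell$ is a *first-order* operator with $C^{k,\alpha}$ coefficients compactly supported in $U_\ell$. Now take $\psi=0$ and $0\le m\le k$. Using Lemma 3(b) twice, we get
$$\|Kf\|_m\le C\sum_\ell\|\pi_\ell\|_{m+1}\le C\sum_\ell\|V_\ell\|_m\le C\|f\|_{m-1}.$$
This proves (b). ∎

## 4. Proof of Theorem 2

**Step 1. The range of $\Psi$ is closed.** By the Arzelà–Ascoli theorem, a bounded sequence in $C^{k,\alpha}_Z(\overline\Omega)$ has a subsequence that is Cauchy for $\|\cdot\|_{k-1}$. So $K$ is compact by Lemma 4(b), and $\mathrm{Id}+K$ is Fredholm. The triangular operator
$$\Psi P(f,\psi)=\big(f+Kf+LP(0,\psi),\ \psi\big)$$
is therefore Fredholm on $Y$. The range of $\Psi$ contains the closed, finite-codimensional range of $\Psi P$, so it is closed.

Let $\lambda\in Y^*$ annihilate the range of $\Psi$. Steps 2–4 show that $\lambda=0$. The Hahn–Banach theorem then implies that $\Psi$ is onto.

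**Step 2. The interior part of $\lambda$ is a function.** Since $\Psi P(f,0)=(f+Kf,0)$, we have $\lambda(f,0)=-\lambda(Kf,0)$. Iterating this identity and using Lemma 4(b) for $m=k,k-1,\dots,0$ gives
$$|\lambda(f,0)|=|\lambda(K^{k+1}f,0)|\le C\|K^{k+1}f\|_k\le C\|f\|_{L^p}.$$
Hence there is $u\in L^q(\Omega)$ with
$$\lambda(f,0)=\int_\Omega uf\qquad\text{for all }f\in C^{k,\alpha}_Z(\overline\Omega).$$

**Step 3. We have $u\in C^2(\overline\Omega)$ and $L^*u=0$.** If $a$ is compactly supported in $\Omega$, then $\int_\Omega u\,La=\lambda(\Psi a)=0$. In a chart, put $w=u\sqrt{\det g_0}$. By (10),
$$\partial_i\partial_jw=\partial_r(b^r_{ij}w)-c_{ij}w \tag{12}$$
in the sense of distributions on $\{t>0\}$.

Summing over $i=j$ shows that the Euclidean Laplacian of $w$ lies in $W^{-1,q}_{\rm loc}$. Hence $w\in W^{1,q}_{\rm loc}$. This standard implication holds because Newtonian potentials of $L^q$ functions are locally in $W^{2,q}$ [GT, Theorem 9.9] and harmonic distributions are smooth.

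Equation (12) now says that $W=(w,\partial w)\in L^q_{\rm loc}$ solves a linear system
$$\partial_iW=A_iW,$$
where the matrices $A_i$ are continuous up to $\{t=0\}$. Thus $\partial W$ has the same local integrability as $W$. After finitely many applications of the Sobolev embedding theorem, $W$ is continuous on $\{t>0\}$, and hence $C^1$ there.

Regularity at the boundary follows by an ODE argument, as in [C]. On a small open half-ball about a boundary point we have $|\partial W|\le C|W|$. Gronwall's inequality along segments shows that $W$ is bounded there, and therefore Lipschitz. So $W$ and $\partial_iW=A_iW$ extend continuously to $\{t=0\}$. This proves $u\in C^2(\overline\Omega)$. Formula (9) for compactly supported $a$ then gives $L^*u=0$.

**Step 4. The boundary condition.** For every $a\in X$, Step 2 and (9) give
$$0=\lambda(La,Ba)=\Big[\lambda(0,Ba)-\int_{\partial\Omega}u\,Ba\Big]+\int_{\partial\Omega}\langle a,\,u_\nu\hat g-uh\rangle_{\hat g}. \tag{13}$$
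First take $a=P(0,\psi)$. By Lemma 4(a), the last integral vanishes and $Ba=\psi$. Therefore
$$\lambda(0,\psi)=\int_{\partial\Omega}u\psi\qquad\text{for all }\psi\in C^{k+1,\alpha}_Z(\partial\Omega).$$

It follows that the bracket in (13) vanishes for every $a\in X$, and so the last integral does too. The space $X$ contains all $C^{k+2,\alpha}$ symmetric tensors supported away from $Z$. Hence $u_\nu\hat g=uh$ on $\Sigma$. By (G), $u=0$. Thus $\lambda=0$, and $\Psi$ is onto.

**Step 5. The nonlinear problem.** Choose a closed complement $Y_1$ of the finite-dimensional kernel of $\Psi P$. Since $\Psi$ is onto, there is a finite-dimensional subspace $X_1\subset X$ that $\Psi$ maps isomorphically onto a complement of $\Psi P(Y)$. Then
$$Y_1\times X_1\to Y,\qquad(\xi,a)\mapsto\Psi(P\xi+a)$$
is a bounded bijection. By the bounded inverse theorem, $\Psi$ has a bounded linear right inverse $J:Y\to X$.

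The smooth map $F\circ J$ fixes $0$, and its derivative there is the identity. By the inverse function theorem it has a smooth local inverse. The tensor
$$a=J\big((F\circ J)^{-1}(f,2\psi)\big)$$
has all the required properties. ∎

*Remark.* Condition (G) is also necessary for the conclusion of Theorem 2. That conclusion implies, by differentiation at $0$, that $\Psi$ is onto. If $u\ne0$ violates (G), then (9) shows that the nonzero functional $(f,\psi)\mapsto\int_\Omega uf+\int_{\partial\Omega}u\psi$ annihilates the range of $\Psi$.

## 5. Proof of Theorem 1

It remains to check that Sheng's data lie in $Y$ and that elements of $X$ extend by zero.

**The data.** Let $\sigma\ge m+\alpha$, and let $f$ be a function on $\Omega\cup\Sigma$, or on $\Sigma$, with $|f|_{m,\sigma}\le1$. We claim that its extension by zero to $Z$ lies in $C^{m,\alpha}_Z$ and satisfies $\|f\|_m\le C$.

Since $d\le1$, we have
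$$|\nabla^jf|\le d^{\,m+\alpha-j}\quad(j\le m),\qquad[\nabla^mf]_{\alpha;D_x}\le1. \tag{14}$$
By the first bound, each $\nabla^jf$ extends continuously by zero to $Z$. For $j<m$ the exponent exceeds $1$, so this extension has derivative zero at points of $Z$. Thus $f$ is $C^m$, and its derivatives of order at most $m$ vanish on $Z$.

Consider the Hölder quotient of $\nabla^mf$ at nearby points $x,x'\notin Z$. If $x'\in D_x$, the second bound in (14) controls it. Otherwise $d(x)\le C|x-x'|$, and hence also $d(x')\le C|x-x'|$. The first bound then gives
$$|\nabla^mf(x)|+|\nabla^mf(x')|\le C|x-x'|^\alpha .$$
Points of $Z$ are covered directly by the first bound. This proves the claim.

Apply the claim to $f=R'-R(g_0)$ and $\psi=H'-H(g_0)$. By (1) and $s\ge k+\alpha$, we get $(f,\psi)\in Y$ and
$$\|(f,\psi)\|_Y\le C\big(\|f\|_{\mathcal B_0}+\|\psi\|_{\mathcal B_1}\big)<C\epsilon .$$
For small $\epsilon$, Theorem 2 gives $a\in X$ with $R(g_0+a)=R'$ in $\Omega$ and $H(g_0+a)=H'$ on $\Sigma$.

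**Extension by zero.** Near each point of $\Sigma$ the hypersurfaces $\partial\Omega$ and $\partial M$ coincide. So $\Omega\cup\Sigma$ is open in $M$, and its frontier in $M$ is $Z$. Extend $a$ by zero to $M$. Taylor's theorem gives
$$|\partial^ja|\le C\operatorname{dist}(\cdot,Z)^{k+2+\alpha-j}\qquad(j\le k+2). \tag{15}$$
As above, it follows that the extension is $C^{k+2}$.

In a convex chart of $M$, a segment either lies in $\Omega\cup\Sigma$, lies outside $\overline\Omega$, or meets $Z$. In the first two cases, the Hölder quotient of $\partial^{k+2}a$ at its endpoints is bounded because $a\in X$ or $a=0$. In the third case it is bounded by (15).

Hence $g=g_0+a$ is a $C^{k+2,\alpha}$ metric on $M$. It has the prescribed curvatures and equals $g_0$ outside $\Omega\cup\Sigma$. ∎
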